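# Singular integrals with several homogeneities near $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivière asked how a composition of Calderón–Zygmund operators adapted to different dilations behaves near $L^1$. Phong and Stein characterized weak type $(1,1)$ for two operators with homogeneous kernels. We treat two much wider settings. For an arbitrary smooth two-parameter multiplier we determine the critical exponent in the scale $L\log^\alpha L$. It equals $\max\{0,1-1/q\}$, where $q$ measures the variation of mixed second differences along antidiagonals of the frequency space. Every value in $[0,1]$ occurs, and weak type $(1,1)$ for compositions is governed by L. C. Young's condition. For any number of factors and any number of local homogeneous operators we find the sharp endpoint estimate. It is $L\log^{s-1}L$, with an integer $s$ that can be read from the symbol.

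## 1. Introduction

Our subject is the endpoint behavior of an individual multi-parameter singular integral, and in particular of a composition of Calderón–Zygmund operators with different homogeneities. Such compositions occur in the $\overline\partial$-Neumann problem. They motivated the multi-norm theory of Nagel, Ricci, Stein and Wainger [11] and the local Hardy space $\mathbf h^1_{\mathbf E}$ of Hejna, Nagel and Ricci [8].

Precise statements are given in Section 2, and we begin with the history. In 1979 Rivière [14] asked whether the composition of an elliptic and a parabolic singular integral is of weak type $(1,1)$. Phong and Stein [13] gave a necessary and sufficient condition when both kernels are homogeneous; see [7] for recent related work. The weak type of certain rational multipliers was decided in [2].

Most other endpoint results concern a whole class of operators. Multi-norm operators are bounded on $\mathbf h^1_{\mathbf E}$ [8]. Two-parameter operators map $L\log L$ to weak $L^1$ [6, 3], and there are analogues for non-smooth multipliers [1]. These theorems describe the worst operator in the class, and do not say how a given one behaves.

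More is known for maximal functions. Stokolos [17] proved that the maximal operator of a translation-invariant family of plane rectangles with sides parallel to the axes is either of weak type $(1,1)$ or satisfies nothing better than the $L\log L$ estimate. The deciding feature is the number of pairwise incomparable rectangles. See [9] for recent work on general sets of scales.

We show that a quantitative form of incomparability determines the critical exponent of every smooth two-parameter multiplier. No homogeneity is assumed, and the multiplier need not be a composition. In contrast with the theorem of Stokolos, all intermediate exponents occur. The main step is a structure theorem: a multiplier with few large mixed differences in incomparable positions is close to a short sum of one-parameter multipliers. For homogeneous symbols we treat any number of dilations, and we obtain the exact endpoint.

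Several ideas come from earlier work. The rank function in Section 4 is the one in Mirsky's dual form of Dilworth's theorem [10]. The test functions of Section 5 are a Riesz-product version of Bohr's construction [15], used as in [17], and they are moved to $\mathbb R^d$ by de Leeuw's method [4]. The borderline example in Section 6 rests on one of Young [18]. Lemma 3.3 is a variant of the known product estimates.

## 2. Basic definitions and outline of the paper

We work on $\mathbb R^d=\mathbb R^{d_1}\times\cdots\times\mathbb R^{d_n}$ and put $\mathbf d=(d_1,\dots,d_n)$. We call the subspaces $\{x_a=0\}$ the *axes*. For $L\in\mathbb R^n$ set
$$|L|=\max_a|L_a|,\qquad 2^Lx=(2^{L_1}x_1,\dots,2^{L_n}x_n),\qquad f^{(L)}(x)=2^{-L\cdot\mathbf d}f(2^{-L}x).$$
If $\widehat K=m$, then $K^{(L)}$ has Fourier transform $m(2^L\cdot)$.

Let $\mathcal A=\{x:\frac12\le|x_a|\le2\text{ for all }a\}$. The class $\mathcal M$ consists of the functions $m$, smooth off the axes, such that
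$$\|m\|_{(k)}=\sup_L\|m(2^L\cdot)\|_{C^k(\mathcal A)}<\infty\qquad\text{for every }k.$$
It contains the product, flag and multi-norm multipliers built on isotropic dilations of the factors. We write $T_m$ for the operator with multiplier $m$.

On each factor fix a smooth radial $\psi\ge0$, supported in $\{\frac12<|\xi|<2\}$, such that the functions $\psi_j=\psi(2^{-j}\cdot)$ sum to $1$. Put $\varphi_k=\sum_{j\le k}\psi_j$ and $\psi_J=\psi_{J_1}\otimes\cdots\otimes\psi_{J_n}$. Positive constants $C,c$ may depend on the multiplier under study.

Let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing. An operator $T$ is of *weak type $\phi$* if
$$|\{|Tf|>\lambda\}|\le C\int\frac{|f|}\lambda\,\phi\Big(\frac{|f|}\lambda\Big)\qquad(f\in L^1\cap L^2,\ \lambda>0).\tag{2.1}$$
For $\phi(u)=\log^\alpha(e+u)$ we speak of *weak type $L\log^\alpha L$*, so that $\alpha=0$ is weak type $(1,1)$. The *critical exponent* $\alpha(m)$ is the infimum of the $\alpha\ge0$ for which $T_m$ is of weak type $L\log^\alpha L$.

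### 2.1. Two factors, arbitrary symbols

Let $n=2$, with space variables $(x,y)$ and frequency variables $(\xi,\eta)$. A *box* is a quadruple $B=(\xi^0,\xi^1;\eta^0,\eta^1)$ of nonzero vectors, and
$$\Delta_Bm=m(\xi^0,\eta^0)-m(\xi^1,\eta^0)-m(\xi^0,\eta^1)+m(\xi^1,\eta^1).$$

**Definition 2.1.** Boxes $B_1,\dots,B_N$ are *antidiagonal* if, for all $i<N$ and $e,e'\in\{0,1\}$,
$$|\xi^e_{i+1}|\ge2|\xi_i^{e'}|,\qquad|\eta_{i+1}^e|\le\tfrac12|\eta_i^{e'}|.\tag{2.2}$$
Let $N_m(\varepsilon)$ be the supremum of the lengths of antidiagonal families with $|\Delta_{B_i}m|>\varepsilon$ for all $i$. Put
$$q(m)=\limsup_{\varepsilon\to0}\frac{\log(1+N_m(\varepsilon))}{\log(1/\varepsilon)}\in[0,\infty].$$

For example, $q=0$ for a function of $\xi$ alone, and $N_m(1)=\infty$ for the double Hilbert transform.

**Theorem 2.2.** *Let $n=2$ and $m\in\mathcal M$. Then*
$$\alpha(m)=\max\Big\{0,\ 1-\frac1{q(m)}\Big\}.$$
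*More precisely, let $0\le\alpha<1$.*

(a) *If $q(m)<1/(1-\alpha)$, then $T_m$ is of weak type $L\log^\alpha L$. In particular, $q(m)<1$ implies weak type $(1,1)$.*

(b) *If $T_m$ is of weak type $L\log^\alpha L$, then $N_m(\varepsilon)\le C\varepsilon^{-1/(1-\alpha)}\log(2/\varepsilon)$ for $0<\varepsilon\le1$.*

(c) *$T_m$ is of weak type $\phi$ for some $\phi(u)=o(\log u)$ if and only if $N_m(\varepsilon)<\infty$ for every $\varepsilon>0$.*

### 2.2. An elliptic operator composed with a parabolic one

Suppose that $m_1,m_2$ are smooth and that, for all $\beta,\gamma$,
$$|\partial_\xi^\beta\partial_\eta^\gamma m_1|\le C_{\beta\gamma}(1+|\xi|+|\eta|)^{-|\beta|-|\gamma|},\qquad|\partial_\xi^\beta\partial_\eta^\gamma m_2|\le C_{\beta\gamma}(1+|\xi|+|\eta|^{1/2})^{-|\beta|-2|\gamma|}.$$
Put $\mathsf a(\xi)=m_2(\xi,0)$, $\mathsf b(\eta)=m_1(0,\eta)$ and $\Gamma=\{1\le|\xi|\le|\eta|\le|\xi|^2\}$. We say that $\mathsf a$ has *finite $p$-variation* if the sums $\sum_i|\mathsf a(\xi_i^0)-\mathsf a(\xi_i^1)|^p$ are bounded over all sequences satisfying the first condition in (2.2). The same definition applies to $\mathsf b$.

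**Corollary 2.3.** *Let $m=m_1m_2$. Then $q(m)$ is unchanged if we replace $m$ by $\mathsf a\otimes\mathsf b$ and count only boxes with all four vertices in $\Gamma$. Suppose that $\mathsf a$ and $\mathsf b$ have finite $p_1$- and $p_2$-variation, with $1<p_1,p_2<\infty$.*

(a) *If $1/p_1+1/p_2>1$, then $T_m$ is of weak type $(1,1)$.*

(b) *If $1/p_1+1/p_2\le1$, then $\alpha(m)\le1-1/p_1-1/p_2$, and equality occurs for some $m_1,m_2$.*

(c) *If $1/p_1+1/p_2=1$, then for some $m_1,m_2$ the operator $T_m$ is not of weak type $(1,1)$.*

### 2.3. Any number of factors, homogeneous symbols

Let $n$ be arbitrary and fix $\lambda^1,\dots,\lambda^\nu\in(0,\infty)^n$. A function in $C^\infty(\mathbb R^d)$ is *classical for $\lambda^i$* if, outside a compact set, it agrees with a function invariant under $\xi\mapsto2^{t\lambda^i}\xi$, $t\in\mathbb R$. Let $\mathcal C$ be the algebra generated by all these functions. Taking $n=d$ allows arbitrary diagonal dilations, and hence those of any standard matrix in [8].

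The signs of the linear forms
$$L_a,\qquad L_a/\lambda^i_a-L_b/\lambda_b^i\quad(a\ne b)\tag{2.3}$$
partition $\mathbb R^n$ into relatively open convex cones, which we call *cells*. A cell is *positive* if it lies in $(0,\infty)^n$. For $m\in\mathcal C$ and a positive cell $\sigma$, the limit
$$m_\sigma(\xi)=\lim_{t\to\infty}m(2^{tv}\xi),\qquad v\in\sigma,$$
exists off the axes and does not depend on $v$. Indeed, in each generator one keeps the variables for which $v_a/\lambda_a^i$ is maximal and sets the others equal to zero.

Call $\sigma$ *active* if the $n$-fold mixed difference of $m_\sigma$, taken once in each variable $\xi_a$, does not vanish identically. Let $s(m)$ be the largest dimension of an active cell, or $0$ if there is none.

**Theorem 2.4.** *Let $m\in\mathcal C$ and $s=s(m)$. If $s=0$, then $T_m$ is convolution with a finite measure. If $s\ge1$, then $T_m$ is of weak type $\phi$ if and only if $\phi(u)\ge c\log^{s-1}(e+u)$ for some $c>0$. In particular, $T_m$ is of weak type $(1,1)$ if and only if $s\le1$.*

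For a classical elliptic multiplier times a classical parabolic one, weak type $(1,1)$ therefore holds exactly when $\mathsf a$ or $\mathsf b$ is constant near infinity. This is the situation studied in [13].

### 2.4. Outline

Section 3 contains two model estimates. The sufficient conditions in Theorem 2.2 are proved in Section 4 and the necessary ones in Section 5. Corollary 2.3 is proved in Section 6 and Theorem 2.4 in Section 7. Section 8 lists what remains open.

## 3. Two model estimates

### 3.1. One-parameter multipliers

Let $n=2$ and $k_0=2d+3$.

**Definition 3.1.** A *horizontal elementary multiplier* is a finite sum $\sum_jh_j(2^{-j}\xi,2^{-\kappa(j)}\eta)$, where $\kappa:\mathbb Z\to\mathbb Z$ is nondecreasing and each $h_j$ is supported in $\{\frac12\le|\xi|\le2,\ |\eta|\le2\}$. Its *size* is $\sup_j\|h_j\|_{C^{k_0}}$. *Vertical* elementary multipliers are obtained by interchanging $\xi$ and $\eta$.

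Since $\kappa$ may be constant on long intervals, Hörmander's condition need not hold uniformly, and the next lemma requires an argument.

**Lemma 3.2.** *An elementary multiplier of size $1$ is of weak type $(1,1)$, with a constant depending only on $d$.*

*Proof.* Write the inverse Fourier transform of $h_j$ as a divergence in $x$, and cut the vector field smoothly to the regions $|(x,y)|\sim2^l$, $l\ge0$. After rescaling by $2^l$, the $l$-th piece has $C^{d+2}$ norm $O(2^{-l})$. Geometric series converge in weak $L^1$. So it suffices to treat
$$T f=\sum_j\theta_j*f,\qquad\theta_j=\Theta_j^{(-(j,\kappa(j)))},$$
where $\Theta_j$ is supported in the unit ball, $\|\Theta_j\|_{C^{d+2}}\le1$ and $\int\Theta_j\,dx=0$. Then
$$\big|(2^{-\kappa(j)}\eta)^\gamma\,\widehat{\theta_j}(\xi,\eta)\big|\le C\min\{2^{-j}|\xi|,\,2^j|\xi|^{-1}\},\qquad|\gamma|\le d_2+1.\tag{3.1}$$
In particular $T$ is bounded on $L^2$.

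Choose an increasing lattice path with unit steps through the points $(j,\kappa(j))$, along which both coordinates run from $-\infty$ to $+\infty$. For $(j,k)$ on the path, take the products $I\times J$ of dyadic cubes of sides $2^{-j}$ and $2^{-k}$. These form a regular filtration. The Calderón–Zygmund decomposition at height $\lambda$ gives $f=g+\sum_Qb_Q$, where the $Q=I\times J$ are disjoint and
$$\|g\|_2^2\le C\lambda\|f\|_1,\qquad\int b_Q=0,\qquad\|b_Q\|_1\le C\lambda|Q|,\qquad\sum|Q|\le\|f\|_1/\lambda.$$
The function $g$ is handled in $L^2$.

Let $(j_Q,k_Q)$ be the point of the path that belongs to $Q$. If $j>j_Q$ or $\kappa(j)>k_Q$, then $j\ge j_Q$ and $\kappa(j)\ge k_Q$, so convolution with $\theta_j$ maps functions supported in $Q$ to functions supported in $3Q$. Write $b_Q=b_Q'+b_Q''$, where $b_Q''$ is the average of $b_Q$ over $x\in I$, restricted to $Q$. Put $T_kf=\sum_{\kappa(j)=k}\theta_j*f$. Outside $\bigcup3Q$,
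$$T\sum_Qb_Q=\sum_Q\sum_{j\le j_Q}\theta_j*b_Q'+\sum_Q\sum_{k\le k_Q}T_kb_Q''.$$
Since $b_Q'$ has integral zero in $x$, we have $\|\theta_j*b_Q'\|_1\le C2^{j-j_Q}\|b_Q\|_1$. So the first sum has $L^1$ norm at most $C\|f\|_1$.

Pair the second sum with $h\in L^2$, and put
$$U_k=\sum_{1\le|\gamma|\le d_2+1}2^{-k|\gamma|}|\partial_y^\gamma T_k^*h|.$$
By (3.1), $\sum_k\|U_k\|_2^2\le C\|h\|_2^2$. Let $E_k$ denote averaging in $y$ over dyadic cubes of side $2^{-k}$. The function $b_Q''$ is constant in $x\in I$ and has integral zero in $y$. Sobolev's inequality on the cube of side $2^{-k}$ containing $J$ gives
$$|\langle b_Q'',T_k^*h\rangle|\le C\lambda|J|\,2^{-k_Q}\int_I\sup_{y\in J}|\nabla_yT_k^*h|\,dx\le C\lambda\,2^{k-k_Q}\int_QE_kU_k.$$
The sum over $Q$ and $k\le k_Q$ is at most
$$C\lambda\int_{\bigcup Q}\Big(\sum_k|E_kU_k|^2\Big)^{1/2}\le C\lambda\Big(\sum|Q|\Big)^{1/2}\|h\|_2.$$
Hence the second sum has squared $L^2$ norm at most $C\lambda\|f\|_1$. ∎

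### 3.2. Operators with $s$ parameters

Now let $n$ be arbitrary. Fix $v\in(0,\infty)^n$ and a partition $C_1,\dots,C_s$ of $\{1,\dots,n\}$. For $p\in\mathbb R^s$ define $\bar p\in\mathbb R^n$ by $\bar p_a=p_rv_a$ when $a\in C_r$. Put $|x|_r=\sum_{a\in C_r}|x_a|^{1/v_a}$. Fix $\Psi=\Psi_1\otimes\cdots\otimes\Psi_s$, where $\widehat\Psi_r$ is a smooth function of $\xi_{C_r}$, compactly supported away from $0$ and equal to $1$ for $\frac12\le|\xi|_r\le2$.

**Lemma 3.3.** *Let $Tf=K*f$ with $\widehat K$ bounded. Suppose that, for some $\delta>0$ and all $p\in\mathbb Z^s$,*
$$|K^{(\bar p)}*\Psi(x)|\le\prod_a(1+|x_a|)^{-d_a-\delta}.\tag{3.2}$$
*Then $T$ is of weak type $L\log^{s-1}L$, with a constant independent of $K$.*

*Proof.* Take $\lambda=1$. Choose tensor products $\Psi',\Psi''$ such that $\widehat{\Psi'}$ is smooth and supported where all $|\xi|_r\in[\frac12,2]$, $\Psi''\in C_c^\infty$ has integral zero in each block, and $\sum_p(\Psi'*\Psi'')^{(-\bar p)}=\delta_0$. Put $F_p=f*\Psi'^{(-\bar p)}$ and $G_p=TF_p$. Then $Tf=\sum_pG_p*\Psi''^{(-\bar p)}$.

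Let $M$ be the $n$-fold strong maximal operator and $R_p=\{x:|x_a|\le2^{-\bar p_a}\text{ for all }a\}$. Peetre's inequality [12], in product form, states that for $\tau>0$
$$|F_p(x-z)|\le C\,M(|F_p|^\tau)(x)^{1/\tau}\prod_a(1+2^{\bar p_a}|z_a|)^{d_a/\tau}.$$
Take $\tau<1$ with $d(1/\tau-1)<\delta$. Apply this inequality to the factor $|F_p|^{1-\tau}$ in $G_p=(K^{(\bar p)}*\Psi)^{(-\bar p)}*F_p$, and use (3.2). We obtain
$$G_p^*(x):=\sup_{y\in x+R_p}|G_p(y)|\le C\,M(|F_p|^\tau)(x)^{1/\tau}.$$

Let $G^*=(\sum_p|G_p^*|^2)^{1/2}$ and $\Omega=\{G^*>1\}$. Let $E_p$ be the set of $y$ such that $\Omega$ fills more than half of $y+R_p$. The sum $\sum_p(G_p1_{E_p})*\Psi''^{(-\bar p)}$ is supported in $\{M1_\Omega>c\}$, a set of measure at most $C|\Omega|$. The rest of $Tf$ has squared $L^2$ norm at most
$$C\sum_p\int_{E_p^c}|G_p|^2\le2C\int_{\Omega^c}|G^*|^2.$$
Thus $|\{|Tf|>1\}|\le C\int\min(G^*,1)^2$.

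Put $S=(\sum_p|F_p|^2)^{1/2}$ and fix $\tau<\rho<1$. By iteration of [5], $M$ is bounded on $L^a(\ell^b)$ for $1<a,b<\infty$. Splitting $(F_p)$ according to whether $S\le1$ or $S>1$ gives
$$\int\min(G^*,1)^2\le C\int\min(S^2,S^\rho).$$

The map $f\mapsto(F_p)$ is a composition of $s$ Hilbert space valued Calderón–Zygmund operators $U$, one for each block. Each is of weak type $(1,1)$ and bounded on $L^2$. Put $\Phi_k(u)=\min\{u^2,u\log^k(e+u)\}$. Splitting $g$ at height $1$ and integrating distribution functions, we get
$$\int\min(|Ug|^2,|Ug|^\rho)\le C\int\Phi_0(|g|),\qquad\int\Phi_k(|Ug|)\le C\int\Phi_{k+1}(|g|).$$
Apply the first inequality once and the second $s-1$ times. ∎

When $n=s=2$ and $v=(1,1)$, the kernel of $m\in\mathcal M$ satisfies (3.2) up to a factor $C\|m\|_{(k_0)}$. So every such $T_m$ is of weak type $L\log L$.

## 4. Decomposition of a two-parameter multiplier

Let $n=2$, and let $G$ be a finite square in $\mathbb Z^2$. Constants in this section do not depend on $G$.

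**Proposition 4.1.** *Let $m\in\mathcal M$ and $0<\theta<1$. Then $m\sum_{P\in G}\psi_P=\sum_{t\ge0}m_t$, where*

(i) *$\|m_t\|_{(k_0)}\le C2^{-\theta t}$;*

(ii) *$m_t$ is a sum of at most $C(1+N_m(2^{-t-1}))$ elementary multipliers, each of size at most $C2^{-\theta t}$.*

We need three lemmas on the geometry of the lattice.

### 4.1. Strips

Write $(j,k)\preceq(j',k')$ if $j\le j'$ and $k\ge k'$. If both inequalities are strict, we say that the first point *strictly precedes* the second. A function is *monotone* if it is nondecreasing for $\preceq$.

A *strip* is a set $S\subset G$ such that $P\preceq P'\preceq P''$ and $P,P''\in S$ imply $P'\in S$. Level sets of monotone functions are strips. A set is *thin* if none of its points strictly precedes another. A function is *additive* if it has the form $a(\xi)+b(\eta)$.

**Lemma 4.2.**

(a) *If $S$ is a strip, then $\sum_{(j,k)\in S}a_j(\xi)\psi_j(\xi)\psi_k(\eta)$ is a difference of two horizontal elementary multipliers. Their sizes are at most $C\sup_j\|a_j(2^j\cdot)\|_{C^{k_0}(\mathcal A)}$. The analogous statement holds for coefficients $b_k(\eta)$.*

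(b) *If $S$ is thin, then $\sum_{P\in S}g_P\psi_P$ is a sum of two elementary multipliers. Their sizes are at most $C\sup_P\|g_P(2^P\cdot)\|_{C^{k_0}(\mathcal A)}$.*

*Proof.* (a) Let $U$ be the set of points of $G$ that are $\preceq$ some point of $S$. Both $U$ and $U\setminus S$ are closed under taking predecessors. Hence $S=\{\kappa(j)<k\le\kappa'(j)\}$ with $\kappa,\kappa'$ nondecreasing. The sum equals $\sum_ja_j\psi_j\otimes(\varphi_{\kappa'(j)}-\varphi_{\kappa(j)})$.

(b) The lowest points of the columns of $S$ lie on the graph of a nondecreasing function of $j$. Two of the remaining points cannot share a row, since the left one would strictly precede the lowest point in the column of the right one. So the remaining points lie on the graph of a nondecreasing function of $k$. ∎

**Lemma 4.3.** *Every strip $S$ is a disjoint union of two strips $S^-,S^+$, with $1_{S^+}$ monotone on $S$. On each of them there is a map $P=(j,k)\mapsto P^*=(j^*,k^*)$ such that*

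(a) *$P^*$ is constant along each row and each column of $S^\pm$;*

(b) *$(j,k^*)$, $(j^*,k)$ and $P^*$ belong to $S$.*

*Proof.* The rows and columns of $S$ are intervals. Let $k_1$ be the lowest nonempty row. Given $k_i$, let $(j_i,k_i)$ be the right end of that row and $(j_i,k_i')$ the top of column $j_i$. Let $k_{i+1}$ be the first nonempty row above $k_i'$, if there is one.

Rows above $k_i'$ lie strictly to the right of $j_i$. Indeed, if $(j,k)\in S$ with $j\le j_i$ and $k>k_i$, then $(j_i,k)$ lies between $(j,k)$ and $(j_i,k_i)$, so $k\le k_i'$. Similarly, rows below $k_{i+1}$ do not extend to the right of $j_{i+1}$.

For $(j,k)\in S$ with $k_i\le k\le k_i'$, make the following choice.

- If $j\le j_i$, put the point in $S^-$ and set $P^*=(j_i,k_i)$. Then $(j,k)\preceq(j,k_i)\preceq P^*$.
- If $j>j_i$, put the point in $S^+$ and set $P^*=(j_i,k_i')$. Then $P^*\preceq(j,k_i')\preceq(j,k)$.

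This gives (b). The $i$-th part of $S^-$ has its columns in $(j_{i-1},j_i]$, and the $i$-th part of $S^+$ has them in $(j_i,j_{i+1}]$. This gives (a). Since the $j_i$ increase, $1_{S^+}$ is monotone. ∎

Call a lattice rectangle $Q_1\times Q_2\subset G$ *$\varepsilon$-bad* if there is a box $B$ with $|\Delta_Bm|>\varepsilon$ such that each of $\log_2|\xi^0|,\log_2|\xi^1|$ is within $1$ of $Q_1$, and each of $\log_2|\eta^0|,\log_2|\eta^1|$ is within $1$ of $Q_2$.

**Lemma 4.4.** *There is a monotone $\sigma:G\to\mathbb N$ with $\sigma\le6N_m(\varepsilon)+1$, whose odd level sets are thin and whose even level sets contain no $\varepsilon$-bad rectangle.*

*Proof.* Consider sequences of bad rectangles in which every point of each rectangle strictly precedes every point of the next. Every third rectangle of such a sequence gives an antidiagonal family, so the length is at most $3N_m(\varepsilon)$.

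Let $\rho^+(P)$ be the greatest length of such a sequence among the points $\preceq P$. Let $\rho^-(P)$ be the greatest length among the points strictly preceding $P$. Both functions are monotone and $\rho^-\le\rho^+$. So
$$\sigma=2\rho^-+1_{\{\rho^+>\rho^-\}}$$
is monotone. If $P$ strictly precedes $P'$, then $\rho^-(P')\ge\rho^+(P)$. Hence the odd level sets are thin. If a bad rectangle has first point $P$ and last point $P'$, then $\rho^+(P')\ge\rho^-(P)+1$. Hence it is not contained in an even level set. ∎

### 4.2. Proof of Proposition 4.1

Fix unit vectors $\xi_\circ,\eta_\circ$. For $t\ge1$, apply Lemma 4.4 with $\varepsilon=2^{-t}$, and split each even level set by Lemma 4.3. The resulting strips are the level sets of a monotone function $\sigma_t\le12N_m(2^{-t})+3$, obtained by adding to $2\sigma$ the indicator of the sets $S^+$. Call the strips that come from even levels *good*. The others are thin.

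For $P$ in a thin strip put $r_{t,P}=0$. For $P$ in a good strip put $\xi^*=2^{j^*}\xi_\circ$, $\eta^*=2^{k^*}\eta_\circ$, and
$$r_{t,P}(\xi,\eta)=m(\xi,\eta)-m(\xi,\eta^*)-m(\xi^*,\eta)+m(\xi^*,\eta^*).$$
For $t=0$ put $\sigma_0=0$ and $r_{0,P}=m$, and regard $G$ as a good strip. In all cases:

$(*)$ On a good strip, $m-r_{t,P}$ is additive, and is the same function for points $P$ in one row or in one column.

For $t\ge1$ and $P$ in a good strip, Lemma 4.3(b) shows that the rectangle spanned by $P$ and $P^*$ lies in an even level set of $\sigma$. So it is not bad. Therefore $|r_{t,P}|\le C2^{-t}$ on $2^P\mathcal A$ in all cases. The functions $r_{t,P}(2^P\cdot)$ are also bounded in every $C^k(\mathcal A)$. Interpolation of derivatives gives, for $g_P=r_{t,P}-r_{t+1,P}$,
$$\|g_P(2^P\cdot)\|_{C^{k_0}(\mathcal A)}\le C2^{-\theta t}.\tag{4.1}$$
Put $m_t=\sum_{P\in G}g_P\psi_P$. The series $\sum m_t$ telescopes, and (i) follows from (4.1).

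The monotone function $\sigma_t+\sigma_{t+1}$ has at most $C(1+N_m(2^{-t-1}))$ level sets. Two $\preceq$-comparable points in one of them have the same $\sigma_t$ and the same $\sigma_{t+1}$. So each level set splits into two parts. The points lying in a thin strip of $\sigma_t$ or of $\sigma_{t+1}$ form a thin set, to which Lemma 4.2(b) applies. The other points form a strip $S$.

By $(*)$, on $S$ the function $g_P$ is additive and does not change when $P$ moves along a row or a column. Apply Lemma 4.3 to $S$, and let $P^*,\xi^*,\eta^*$ now refer to this application. For $P=(j,k)\in S^\pm$,
$$g_P(\xi,\eta)=g_{(j,k^*)}(\xi,\eta^*)+\big[g_{(j^*,k)}(\xi^*,\eta)-g_{P^*}(\xi^*,\eta^*)\big]=a_j(\xi)+b_k(\eta).$$
By Lemma 4.3(a), on each of $S^\pm$ the first term depends only on $j$ and the second only on $k$. Each $g$ on the right is evaluated on its own annulus, so (4.1) bounds $a_j$ and $b_k$. Lemma 4.2(a) now gives (ii). ∎

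### 4.3. The sufficient conditions in Theorem 2.2

Fix $0<\theta<\theta'<1$, and apply Proposition 4.1 with $\theta'$. Put
$$M_t=2+N_m(2^{-t-1}),\qquad H_t=M_t\log M_t.$$
By [16], a sum of $M\ge2$ functions of weak $L^1$ norm at most $1$ has weak $L^1$ norm at most $CM\log M$. So Lemma 3.2 shows that $T_{m_t}$ is of weak type $(1,1)$ with constant $C2^{-\theta't}H_t$. By Lemma 3.3, $2^{\theta't}T_{m_t}$ is of weak type $L\log L$, uniformly in $t$.

Let $\lambda_t=c2^{-(\theta'-\theta)t}\lambda$, with $\sum\lambda_t=\lambda$. Use the $L\log L$ estimate for the part of $f$ where $\log(e+|f|/\lambda)\le H_t$, and the weak type $(1,1)$ estimate for the rest. Then
$$|\{|T_{m_t}f|>\lambda_t\}|\le C2^{-\theta t}\int\frac{|f|}\lambda\min\Big\{H_t,\log\Big(e+\frac{|f|}\lambda\Big)\Big\}.$$
Sum in $t$ and let $G$ increase to $\mathbb Z^2$, using convergence in $L^2$. We find that $T_m$ is of weak type
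$$\phi(u)=1+\sum_{t\ge0}2^{-\theta t}\min\{H_t,\log(e+u)\}.$$

If $q(m)<q<1/(1-\alpha)$, then $H_t\le C2^{qt}$, and the minimum is at most $H_t^{1-\alpha}\log^\alpha(e+u)$. Choosing $\theta>q(1-\alpha)$ proves (a). If every $H_t$ is finite, then $\phi(u)=o(\log u)$ by dominated convergence. This proves the "if" part of (c).

## 5. The necessary conditions

Tori carry normalized measure.

**Lemma 5.1.** *Let $F$ be a trigonometric polynomial on $\mathbb T^r$. Let $\omega:\mathbb Z^r\to\mathbb R^d$ be an affine map that sends the spectrum of $F$ off the axes, and put*
$$F_\omega(\vartheta)=\sum_\gamma m(\omega(\gamma))\widehat F(\gamma)e^{i\gamma\cdot\vartheta}.$$
*If $T_m$ is of weak type $\phi$, then*
$$|\{|F_\omega|>4\lambda\}|\le C\lambda^{-1}\|F\|_1\,\phi(\|F\|_\infty/\lambda),$$
*with $C$ independent of $r$, $F$, $\omega$ and $\lambda$.*

*Proof.* Write $\omega(\gamma)\cdot z=\omega(0)\cdot z+\gamma\cdot\Lambda z$. Take a Schwartz function $g$ with $|g|\le1$, and with $|g|\ge\frac12$ on the unit ball. Put
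$$f_\vartheta(z)=g(z/\rho)e^{i\omega(0)\cdot z}F(\vartheta+\Lambda z).$$
The function $m$ is bounded, and continuous at the finitely many frequencies involved. So, uniformly as $\rho\to\infty$,
$$T_mf_\vartheta(z)=g(z/\rho)e^{i\omega(0)\cdot z}F_\omega(\vartheta+\Lambda z)+o(1).$$
Apply (2.1) to $f_\vartheta$, integrate in $\vartheta$ and divide by $\rho^d$. ∎

**Proposition 5.2.** *Let $n=2$, and let $T_m$ be of weak type $\phi$. There is $C$ such that, for $N\ge1$ and $0<\varepsilon\le1$,*
$$N_m(\varepsilon)\ge CN\log(2N/\varepsilon)\quad\Longrightarrow\quad\varepsilon N\le C\,\phi(4^{N+3}/\varepsilon).$$

*Proof.* We test four choices of frequencies on the same function. Their alternating sum will isolate the mixed differences.

*Step 1: the frequencies.* Choose an integer $D\sim C'(N/\varepsilon)^4$ and $R=C''(N/\varepsilon)^{13}$, where $C'$ and then $C''$ are large. By thinning an antidiagonal family we find boxes $B_1,\dots,B_N$ with $|\Delta_{B_i}m|>\varepsilon$ that satisfy (2.2) with ratio $R^2$ in place of $2$. Insert vectors $\xi_i^\flat,\eta_i^\flat$ so that, for every $e=(e_1,e_2)\in\{0,1\}^2$, the moduli in each of the lists
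$$\xi_0^\flat,\ \xi_1^\flat,\ \xi_1^{e_1},\ \dots,\ \xi_N^\flat,\ \xi_N^{e_1}\qquad\text{and}\qquad\eta_{N+1}^\flat,\ \eta_N^\flat,\ \eta_N^{e_2},\ \dots,\ \eta_1^\flat,\ \eta_1^{e_2}$$
grow by a factor of at least $R$ at each step. For $(\mu,\mu',\nu)\in\mathbb Z^{3N}$ put
$$\omega^e(\mu,\mu',\nu)=\Big(\xi_0^\flat+\sum_i(\mu_i\xi_i^\flat+\nu_i\xi_i^{e_1}),\ \ \eta_{N+1}^\flat+\sum_i(\mu_i'\eta_i^\flat+\nu_i\eta_i^{e_2})\Big).$$

Let $u_0=2\cdot1_{[0,\pi)}$ on $\mathbb T$, and let $u$ be its Fejér mean of degree $D$. Then $0\le u\le2$, $\int u=1$ and $\|u-u_0\|_1\le CD^{-1/2}$. Put
$$F(s,s',t)=\prod_{i=1}^Nu(s_i)\,u(s_i')\,(1+\cos t_i).$$
We have $\|F\|_1=1$ and $\|F\|_\infty\le8^N$.

*Step 2: passing to leading terms.* The *leading term* in a component of $\omega^e$ is its last nonzero term in the order of the lists above. Divide the spectrum of $F$ into classes $\mathfrak c$ according to the position and the coefficient of the two leading terms. There are at most $CN^2D^2$ classes, and they do not depend on $e$.

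A class is defined by prescribing some coordinates of $(\mu,\mu',\nu)$. So the corresponding part $F_{\mathfrak c}$ of $F$ has $\|F_{\mathfrak c}\|_1\le1$. Let $(\xi_{\mathfrak c},\eta_{\mathfrak c})$ be its pair of leading terms, which may depend on $e$. The frequencies of the class satisfy
$$|\xi-\xi_{\mathfrak c}|\le\delta|\xi_{\mathfrak c}|,\qquad|\eta-\eta_{\mathfrak c}|\le\delta|\eta_{\mathfrak c}|,\qquad\delta=2D/R.$$
Multiplying by a cutoff adapted to this set shows that, on it, $m-m(\xi_{\mathfrak c},\eta_{\mathfrak c})$ is the Fourier transform of a function of $L^1$ norm at most $C\delta$. Such a multiplier acts on the torus as an integral of translations. Hence
$$\Big\|F_{\omega^e}-\sum_{\mathfrak c}m(\xi_{\mathfrak c},\eta_{\mathfrak c})F_{\mathfrak c}\Big\|_1\le CN^2D^3/R.\tag{5.1}$$

*Step 3: the alternating sum.* Put $W=\sum_e(-1)^{e_1+e_2}F_{\omega^e}$. In the alternating sum of the approximations in (5.1), a class cancels if one of its leading terms is a multiple of a vector marked $\flat$. The remaining classes have leading terms $\pm\xi_k^{e_1}$ and $\pm\eta_l^{e_2}$, with $l\le k$. There are at most $4N^2$ of them, and for these
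$$F_{\mathfrak c}=w_{\mathfrak c}(t)\prod_{i\le k}u(s_i)\prod_{i\ge l}u(s_i'),\qquad\|w_{\mathfrak c}\|_1\le1.$$
If $k=l$, then $w_{\mathfrak c}=\frac12e^{\pm it_k}$, and the coefficient of $F_{\mathfrak c}$ is $\Delta_{\pm B_k}m$.

Let $W_0$ be the sum over the remaining classes, with $u$ replaced by $u_0$. By the choice of $D$ and $R$,
$$\|W-W_0\|_1\le CN^2D^3/R+CN^3D^{-1/2}\le\varepsilon N/64.\tag{5.2}$$

*Step 4: the level set.* Let $E_i$ be the set where
$$u_0(s_1)=\dots=u_0(s_i)=2,\quad u_0(s_{i+1})=0,\quad u_0(s_i')=\dots=u_0(s_N')=2,\quad u_0(s_{i-1}')=0,$$
omitting conditions whose index is out of range. These sets are disjoint, and $|E_i|\ge2^{-N-3}$. A term of $W_0$ vanishes on $E_i$ unless $k\le i\le l$, which forces $k=l=i$. So on $E_i$,
$$W_0=2^N\big(e^{it_i}\Delta_{B_i}m+e^{-it_i}\Delta_{-B_i}m\big).$$
For at least half of the values of $t_i$, the bracket has modulus at least $|\Delta_{B_i}m|$. Thus $|\{|W_0|>\varepsilon2^N\}|\ge N2^{-N-4}$.

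By (5.2) and Chebyshev's inequality, $|\{|W|>\varepsilon2^{N-1}\}|\ge N2^{-N-5}$. So for some $e$,
$$|\{|F_{\omega^e}|>\varepsilon2^{N-3}\}|\ge N2^{-N-7}.$$
Lemma 5.1 with $\lambda=\varepsilon2^{N-5}$ completes the proof. ∎

*End of the proof of Theorem 2.2.* Let $\phi(u)=\log^\alpha(e+u)$ and $N=\lceil A\varepsilon^{-1/(1-\alpha)}\rceil$. For large $A$ the conclusion of Proposition 5.2 fails, so its hypothesis fails. This is (b).

If $N_m(\varepsilon)=\infty$ for some $\varepsilon$, the conclusion holds for all $N$, and so $\phi(u)\ge c\log u$ for large $u$. This completes (c). The formula for $\alpha(m)$ follows from (a), (b) and the general $L\log L$ estimate. ∎

## 6. Elliptic and parabolic operators

*Proof of Corollary 2.3.* Use the coordinates $j=\log_2|\xi|$ and $k=\log_2|\eta|$, in which each box spans a rectangle. By (2.2), at most $2D+1$ rectangles of an antidiagonal family come within distance $D$ of any one of the lines
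$$j=0,\qquad k=0,\qquad k=j,\qquad k=2j.$$
Each of the other rectangles lies in a single sector. On it, by the mean value theorem, $m$ is within $C2^{-D}$ of one of the following functions:

- $\mathsf a(\xi)\mathsf b(\eta)$, if $0<j<k<2j$;
- $m(\xi,0)$, if $k<0$ or $0<k<j$;
- $m(0,\eta)$, if $j<0$ or $k>2j>0$.

Let $N^\Gamma$ be the counting function for $\mathsf a\otimes\mathsf b$ and boxes in $\Gamma$. Taking $D=C\log(2/\varepsilon)$ gives
$$N_m(\varepsilon)\le N^\Gamma(\varepsilon/2)+C\log(2/\varepsilon),$$
and the same inequality with $N_m$ and $N^\Gamma$ interchanged. This proves the first assertion.

Put $1/q=1/p_1+1/p_2$. Hölder's inequality gives $N^\Gamma(\varepsilon)\le C\varepsilon^{-q}$. Theorem 2.2 then yields (a) and the inequality in (b).

For the examples, let $\mathsf a,\mathsf b$ be any standard symbols of order $0$. They are the traces of
$$m_2=\mathsf a(\xi)\,\varphi_0\big(\eta/(1+|\xi|^2)\big),\qquad m_1=\mathsf b(\eta)\,\varphi_0\big(\xi/(1+|\eta|^2)^{1/2}\big),$$
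and $m_1m_2=\mathsf a\otimes\mathsf b$ on $\Gamma$. Take
$$\mathsf a=\sum_{j\ge2}(j\log^2j)^{-1/p_1}\psi_{3j},\qquad\mathsf b=\sum_{k\ge2}(k\log^2k)^{-1/p_2}\psi_{3k}.$$
These have finite $p_1$- and $p_2$-variation. Consider the boxes with $|\xi^e|=2^{3j+e}$ and $|\eta^e|=2^{3k+e}$, where $10R\le j\le11R$ and $k=26R-j$. They are antidiagonal, lie in $\Gamma$, and have mixed differences comparable to $(R\log^2R)^{-1/q}$. So $q(m)=q$, which completes (b).

For (c) we use Young's example [18]. The functions $\sum_{l=1}^M2^{-l/p_1}\sin2^lx$ and $\sum_{l=1}^M2^{-l/p_2}\cos2^lx$ have Hölder norms of orders $1/p_1$ and $1/p_2$ bounded independently of $M$. The Stieltjes integral of the second against the first over $[0,2\pi]$ is $\pi M$. Sampling them finely gives bounded sequences $(a_i),(b_i)$, $1\le i\le N$, with bounded $p_1$- and $p_2$-variations, such that
$$\sum_{i<N}(a_{i+1}-a_i)b_i\ge M.$$

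Let $u_0\ge0$ be continuous on $\mathbb T$, with mean $1$ and support of measure $1/(2N)$. Let $u$ be a Fejér mean of $u_0$ of high degree, and put $F=\prod_{i\le N}u(s_i)$. Set $\omega(\gamma)=\omega_0+\sum\gamma_i(\xi_i,\eta_i)$. Here $\omega_0$ is small and off the axes, while $|\xi_i|$ increases and $|\eta_i|$ decreases very rapidly.

For $\gamma\ne0$ in the spectrum of $F$, let $k$ and $l$ be the last and first indices with $\gamma_i\ne0$. The two components of $\omega(\gamma)$ lie in well separated annuli determined by $k$ and by $l$. We can place all these frequencies in $\Gamma$, as far out as we please. Choose radial $\mathsf a,\mathsf b$, compactly supported away from $0$, equal to $a_k$ and $b_l$ on these annuli and monotone in between. Their symbol bounds and variations are independent of $M$. With $v_i=u(s_i)-1$,
$$F_\omega=\sum_ka_kb_kv_k+\sum_{l<k}a_kb_l\,v_kv_l\prod_{l<i<k}u(s_i).$$
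The set where all $u_0(s_i)$ vanish has measure at least $\frac12$. On it, $F_\omega$ is as close as we wish to $\sum_{i<N}(a_{i+1}-a_i)b_i-a_Nb_N$. By Lemma 5.1, the weak type $(1,1)$ constant is at least $cM-C$.

Carry out this construction with $M=8^h$, $h\ge1$, in widely separated ranges of frequencies, and sum the resulting functions with coefficients $2^{-h}$. The sums $\mathsf a,\mathsf b$ have finite variations. The $h$-th test shows that the weak type $(1,1)$ constant is at least $c2^h-C$, for every $h$. ∎

## 7. Homogeneous symbols

We pass to the kernel and remove its singularities one dimension at a time.

### 7.1. Admissible kernels

For a cell $\sigma\ne\{0\}$ let $V_\sigma$ be its span, and put
$$\rho_\sigma(L)=\max\Big\{0,\ \min_\ell\ \operatorname{sgn}\ell(\sigma)\cdot\ell(L)\Big\},$$
where $\ell$ runs over the forms (2.3) that do not vanish on $\sigma$. The set $\{\rho_\sigma>0\}$ is the union of the cells whose closure contains $\sigma$. Write $[f]_L=\|f^{(L)}\|_{C^1(\mathcal A)}$.

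**Definition 7.1.** A distribution $K$ with bounded Fourier transform is *admissible* if the following conditions hold.

(i) $K$ is locally integrable off the origin and $C^1$ off the axes, with $\sup_L[K]_L<\infty$.

(ii) For each cell $\sigma\ne\{0\}$ there is a function $K_\sigma$ off the axes, zero unless $\sigma$ is positive, such that
$$K_\sigma^{(w)}=K_\sigma\quad(w\in V_\sigma),\qquad[K-K_\sigma]_L\le C2^{-c\rho_\sigma(L)}.\tag{7.1}$$

The *order* of $K$ is the largest dimension of a cell with $K_\sigma\ne0$, or $0$ if there is none.

**Lemma 7.2.** *The kernel $K$ of $m\in\mathcal C$ is admissible of order $s(m)$.*

*Proof.* The kernel of each generator is smooth off the origin and rapidly decreasing, so the same holds for $K$.

Let $\mu\in\mathcal M$. The kernel of $\mu\psi_J$ has $C^1(\mathcal A)$ norm at most $C2^{-|J|}\|\mu(2^J\cdot)\|_{C^k(\mathcal A)}$, for a fixed large $k$. To see this, integrate by parts in the factors with $J_a>0$ and use the size of the support in the others. This gives (i). Combined with interpolation of derivatives, it also gives the following fact. If $\mu$ ranges over a bounded subset of $\mathcal M$, and $|\mu|\le C2^{-c\rho}$ wherever all $|\log_2|\xi_a||\le c\rho$, then the kernel of $\mu$ is $O(2^{-c'\rho})$ in $C^1(\mathcal A)$.

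Let $\rho=\rho_\sigma(L)$ be large and $v\in\sigma$. If $\sigma$ is positive, homogeneity and the mean value theorem show that $\mu=(m-m_\sigma)(2^L\cdot)$ satisfies this hypothesis. Let $K_\sigma$ be the kernel of $m_\sigma$, restricted off the axes. It is invariant under $V_\sigma$ because $m_\sigma$ is.

If $\sigma$ is not positive, choose $a$ with $v_a$ minimal. Either $v_a<0$, and then $L_a\le-\rho$; or $v_a=0<v_b$ for some $b$, and then $L_b/\lambda_b^i-L_a/\lambda_a^i\ge\rho$ for all $i$. In both cases the same argument applies with $m|_{\xi_a=0}$ in place of $m_\sigma$. The kernel of that function is supported on an axis. This proves (ii).

It remains to show that $K_\sigma=0$ exactly when $\sigma$ is not active. Taking a mixed difference of $m_\sigma$ multiplies its kernel by $\prod_a(e^{ih_a\cdot x_a}-1)$. If all these products vanish, the kernel is supported on the axes. Conversely, if it is supported on the axes, a high power of this factor annihilates it. A bounded function whose difference of some order vanishes has vanishing first difference with the same step. Applying this in each variable shows that the mixed difference of $m_\sigma$ vanishes. ∎

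**Lemma 7.3.** *Let $K$ be admissible of order at most $s$, and let $\Sigma_s$ be the union of the cells of dimension at most $s$. Then $[K]_L\le C2^{-c\operatorname{dist}(L,\Sigma_s)}$.*

*Proof.* Put $D=\operatorname{dist}(L,\Sigma_s)$ and fix a large constant $\Lambda$. By the pigeonhole principle there is $D_1\in[cD,D/\Lambda]$ such that no form (2.3) has $D_1<|\ell(L)|\le\Lambda D_1$. Project $L$ orthogonally onto the common kernel of the forms with $|\ell(L)|\le D_1$. This moves $L$ by at most $C_0D_1$, with $C_0$ independent of $\Lambda$.

For large $\Lambda$ the other forms keep their signs, and the projection is not in $\Sigma_s$. So it lies in a cell $\tau$ with $\dim\tau>s$ and $\rho_\tau(L)\ge D_1$. Since $K_\tau=0$, (7.1) gives the result. ∎

In particular, an admissible kernel of order $0$ is integrable off the origin. Its Fourier transform is bounded, so it is an integrable function plus a multiple of $\delta_0$.

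### 7.2. Removing a cell

**Proposition 7.4.** *Let $K$ be admissible of order $s\ge1$, and let $\sigma$ be a cell of dimension $s$ with $K_\sigma\ne0$. There is an admissible $K'$, of weak type $L\log^{s-1}L$, such that $K'_\sigma=K_\sigma$ and $K'_\tau=0$ for all other cells $\tau$ of dimension at least $s$.*

*Proof.* Fix $v\in\sigma$. The space $V_\sigma$ is defined by equations $L_a/\lambda_a^i=L_b/\lambda_b^i$. So $V_\sigma=\{\bar p:p\in\mathbb R^s\}$ for a suitable partition $C_1,\dots,C_s$, in the notation of Section 3.2.

By (7.1), $K_\sigma=\lim_{t\to\infty}K^{(tv)}$, and this has two consequences. First, every nonzero cell $\tau\subset\bar\sigma$ has $K_\tau\ne0$, because $\rho_\tau(L+tv)\to\infty$. All these cells are therefore positive, and $\min_aL_a\ge c|L|$ on $\sigma$. Second, Lemma 7.3 at the points $L+tv$ gives
$$[K_\sigma]_L\le C2^{-c\operatorname{dist}(L,V_\sigma)}.$$

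Take $\zeta\in C_c^\infty(\mathbb R)$ with $\int\zeta=1$, and put $H=K_\sigma\prod_r\zeta(\log_2|x|_r)$. Then
$$[H]_L\le C2^{-c|L|},\qquad\int_{\mathbb R^s}H^{(-\bar p)}\,dp=K_\sigma\quad\text{off the axes}.\tag{7.2}$$

*Step 1: $H$ has integral zero in each block $x_{C_r}$.* Let $g$ be a test function of the variables outside $C_r$, supported off the axes; if $s=1$, omit $g$. Put
$$\chi_h(x_{C_r})=\prod_{a\in C_r}\big(\varphi_0(x_a)-\varphi_0(2^{hv_a}x_a)\big).$$
The norms $\|\widehat{\chi_h}\|_1$ are bounded, and so is $\widehat K$. Hence $\langle K_\sigma,\chi_h\otimes g\rangle$ is bounded as $h\to\infty$. By the invariance of $K_\sigma$ under dilations of the $r$-th block, this pairing equals
$$\int K_\sigma(x)\,\zeta(\log_2|x|_r)\,g\ \Big(\int_{\mathbb R}\chi_h(2^{-tv}x_{C_r})\,dt\Big)\,dx.$$
The inner integral lies between $0$ and $h$, and is asymptotic to $h$ for each $x$ off the axes. Dividing by $h$ and using dominated convergence gives $\int K_\sigma\,\zeta(\log_2|x|_r)\,g\,dx=0$. Since $g$ is arbitrary, the claim follows.

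*Step 2: for some $\delta>0$ and all $p\in\mathbb R^s$,*
$$|H^{(-\bar p)}*\Psi(x)|\le C2^{-\delta|p|}\prod_a(1+|x_a|)^{-d_a-\delta}.\tag{7.3}$$
By (7.2), $H=\sum_{L\in\mathbb Z^n}2^{-c|L|}H_L^{(-L)}$, where the $H_L$ are supported in $\mathcal A$ and bounded in $C^1$. For $0<\delta\le1$,
$$|H_L^{(-L-\bar p)}*\Psi(x)|\le C2^{n\delta|L+\bar p|}\prod_a(1+|x_a|)^{-d_a-\delta}.$$
Choose $r$ with $|p_r|=|p|$, and put $c_1=\frac12\min_av_a$. For $|L|\le c_1|p|$ this bound improves by a factor $2^{-c_1|p|}$, as follows.

- If $p_r<0$, write $\Psi$ as a divergence in $x_{C_r}$ and integrate by parts.
- If $p_r>0$, subtract from every term its integral in $x_{C_r}$ times the Dirac mass in that block. By Step 1 the sum is unchanged. The new terms obey the same bound, and the mean value theorem gives the improvement.

For $|L|>c_1|p|$ the coefficient $2^{-c|L|}$ provides the gain. Summing in $L$, with $\delta$ small, proves (7.3).

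*Step 3: the kernel $K'$.* Put
$$K'=\int_{\bar p\in\sigma}H^{(-\bar p)}\,dp.$$
By (7.3) and scaling, the Fourier transform of this integral converges absolutely and boundedly, and $K'$ satisfies (3.2) up to a constant. So $K'$ is of weak type $L\log^{s-1}L$. It is locally integrable off the origin because $\min_a\bar p_a\ge c|p|$ on $\sigma$, and (7.2) gives $\sup_L[K']_L<\infty$.

For a nonzero cell $\tau\subset\bar\sigma$, let $K'_\tau$ be the same integral taken over $\bar p\in\sigma+V_\tau$. For other cells put $K'_\tau=0$. In both cases, $K'-K'_\tau$ involves only points $\bar p$ with $\rho_\tau(\bar p)=0$. These are at distance at least $c\rho_\tau(L)$ from $L$. So (7.2) gives (7.1) for $K'$, and also $K'_\sigma=K_\sigma$. ∎

### 7.3. Proof of Theorem 2.4

Subtract the kernels given by Proposition 7.4 for all active cells of dimension $s$. What remains is admissible of smaller order. Repeating this, we write $K$ as a finite measure plus finitely many kernels of weak type $L\log^{k-1}L$ with $k\le s$. This proves the case $s=0$ and the sufficiency.

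For the necessity, let $\sigma$ be active of dimension $s$, and fix $v\in\sigma$. Choose $L_0$ and a ball $U\subset\mathcal A$ on which $|K_\sigma^{(L_0)}|\ge c$. The space $\{w\in V_\sigma:w\cdot\mathbf d=0\}$ has dimension $s-1$. Fix a sufficiently sparse lattice in it.

For large $t$, consider the points $L=L_0+tv+w$, with $w$ in the lattice and $|w|\le ct$. By (7.1), $|K^{(L)}|\ge c$ on $U$. So $|K|\ge c2^{tv\cdot\mathbf d}$ on at least $ct^{s-1}$ disjoint sets $2^{-L}U$, each of measure $c2^{-tv\cdot\mathbf d}$.

Let $f$ be the $L^1$-normalized indicator of the ball of radius $2^{-At}$ about $0$, with $A$ a large constant. Since $[K]_L$ is bounded, the same lower bound holds for $|K*f|$ on slightly smaller sets. Then (2.1) gives $t^{s-1}\le C\phi(2^{Ct})$, that is, $\phi(u)\ge c\log^{s-1}u$ for large $u$. ∎

## 8. Further comments

1. Theorem 2.2 does not decide whether the estimate holds at the critical exponent itself when $q(m)=1/(1-\alpha)$. For $\alpha=0$, the multiplier of Corollary 2.3(c) satisfies the necessary condition in Theorem 2.2(b) and is not of weak type $(1,1)$. So the strict inequality in Theorem 2.2(a) cannot be relaxed in that case.

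2. We do not have a formula for $\alpha(m)$ when $n\ge3$ and $m$ is not homogeneous. The zigzag construction of Lemma 4.3 is planar, and we do not know what should replace it.

3. We have used isotropic dilations on the two factors in Theorem 2.2. Theorem 2.4 has no such restriction, but concerns local operators, as does the theory in [8].

4. It is natural to ask for the analogue of Theorem 2.2 on the Heisenberg group, where the compositions of the $\overline\partial$-Neumann problem live. Sections 4 and 5 use the Euclidean Fourier transform and do not apply there as they stand.
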